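\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\Os}{\mathscr O}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Ms}{\mathscr M}
\newcommand{\Ns}{\mathscr N}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Hs}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hr}{\mathrm H}
\newcommand{\HZ}{\mathsf H}
\newcommand{\Is}{\mathsf I}
\newcommand{\Ibf}{\mathbf I}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\cd}{\operatorname{cd}}
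\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\est}{e^{\mathrm{st}}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Main question}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\title{\bf Splitting vector bundles over arbitrary base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a smooth affine variety over an algebraically closed field of characteristic $0$, a vector bundle of corank $0$ or $1$ has a free summand of rank one as soon as its top Chern class vanishes. We determine all fields $k$ of characteristic $0$, and all coranks, for which this criterion is valid. It holds in corank $0$ exactly when $\cd_2k\le 1$, in corank $1$ exactly when $\cd_2k=0$ and $\cd_3k\le 1$, and in no higher corank. We also show that Murthy's corank $1$ conjecture fails in every dimension $\ge 3$ over every finite, global or non-archimedean local field.

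We then treat each prime separately, in arbitrary corank $c$. If $k$ has characteristic $0$ and is not formally real, the vanishing of the top Chern class forces the $p$-local vanishing of the Euler class in stable cohomotopy if and only if $c\le p-3$ or $c+\cd_pk<p$. Over $\R$, at an odd prime $p>c$, the only further stable obstruction is the topological one.
\end{abstract}

\section*{Introduction}
The \emph{corank} of a vector bundle is the dimension of the base minus the rank. For a real vector bundle on a manifold, the corank measures how hard it is to find a nowhere vanishing section. In negative corank there is always one, and in corank $0$ the Euler class decides. In corank $c>0$ there are further obstructions, coming from the first $c$ higher homotopy groups of a sphere.

Say that an algebraic vector bundle $\E$ on an affine variety $X$ \emph{splits} if $\E\simeq\E'\oplus\Os_X$. Serre proved that bundles of negative corank split. In general the top Chern class of a split bundle vanishes in the Chow ring, and over an algebraically closed field the converse holds in one more corank than topology suggests. The corank $0$ case below is due to Murthy \cite{Mur}. He conjectured the corank $1$ case, which was proved by Asok and Fasel in dimensions $3$ and $4$ \cite{AF14,AF15a} and by Asok, Bachmann and Hopkins in general \cite{ABH}.

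\begin{thm*}
Over an algebraically closed field of characteristic $0$, a vector bundle of corank $0$ or $1$ on a smooth affine variety splits if its top Chern class vanishes.
\end{thm*}

Over other fields most of what is known concerns corank $0$. There the criterion persists if the $2$-cohomological dimension $\cd_2k$ is at most $1$ \cite{AF15b}. Over $\R$ it must be supplemented by a topological condition \cite{BDM}, and vector fields on quadrics display its arithmetic side \cite{AL,AnF}. In corank $1$, Asok, Fasel and Lerbet \cite{AFL} proved the criterion for real varieties without real points. They also found real threefolds on which neither the top Chern class nor the Chow--Witt Euler class suffices, even when the bundle on the real locus is trivial. Earlier, Mohan Kumar's stably free modules \cite{MK} had given counterexamples of rank $2$ on fourfolds over algebraically closed fields, and on threefolds over function fields. Conditional criteria in corank $2$ were recently given by Liu and Yang \cite{LY}.

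We say that \emph{Murthy's criterion holds over $k$ in corank $c$} if every bundle of positive rank and corank $c$ with vanishing top Chern class, on every smooth affine $k$-variety, splits. Varieties are integral, but need not be geometrically connected.

\begin{question*}
Over which fields and in which coranks does Murthy's criterion hold? Where it fails, which primes are responsible?
\end{question*}

Our first theorem answers the first half completely in characteristic $0$.

\begin{thmintro}[See Theorem~\ref{thm:classification}]\label{intro:1}
Let $k$ be a field of characteristic $0$ and let $c\ge0$. Murthy's criterion holds over $k$ in corank $c$ if and only if
\begin{itemize}[noitemsep,topsep=1pt]
\item $c=0$ and $\cd_2k\le 1$, or
\item $c=1$, $\cd_2k=0$ and $\cd_3k\le1$.
\end{itemize}
\end{thmintro}

In particular, one finite extension of even degree is enough to invalidate Murthy's conjecture. The failure needs no ordering on the field and is not confined to small rank. In the main cases the counterexamples are elementary, and exist in all characteristics.

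\begin{thmintro}[See Theorem~\ref{thm:lines}]\label{intro:2}
Let $r\ge2$. Suppose that $c\geq 2$ and $k$ is any field, or that $c=1$ and $k$ is a finite, global or non-archimedean local field. There is a smooth affine rational $k$-variety of dimension $r+c$ carrying a direct sum of $r$ line bundles which has vanishing top Chern class and does not split.
\end{thmintro}

Over $\Q$ such a bundle of corank $1$ can be chosen to split over every completion (Corollary~\ref{cor:hasse}). Replacing the top Chern class by the Chow--Witt Euler class $e(\E)$ only postpones the problem.

\begin{thmintro}[See Corollary~\ref{cor:euler}]\label{intro:3}
Let $k$ have characteristic $0$, and suppose $r\ge2$, $c\ge1$ and $c+\cd_3k\ge3$. Some bundle $\E$ of rank $r$ and corank $c$ on a smooth affine $k$-variety satisfies $e(\E)=0$ and does not split.
\end{thmintro}

This covers corank $1$ over number fields and $p$-adic fields, and corank $3$ over $\C$.

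For the second half of the question we use the Euler class $\est(\E)$ in motivic stable cohomotopy. It vanishes when $\E$ splits, and it maps to the Euler class of $\E$ in every multiplicative motivic cohomology theory. Its behavior at each prime can be determined in every corank.

\begin{thmintro}[See Theorem~\ref{thm:local}]\label{intro:4}
Let $k$ be a field of characteristic $0$ that is not formally real, let $p$ be a prime and let $c\ge0$. The following are equivalent.
\begin{enumerate}[noitemsep,topsep=1pt]
\item For every bundle $\E$ of positive rank and corank $c$ on a smooth affine $k$-variety, if the top Chern class of $\E$ vanishes then $\est(\E)$ is killed by an integer prime to $p$.
\item Either $c\le p-3$, or $c+\cd_pk<p$.
\end{enumerate}
\end{thmintro}

The primes that fail these conditions are thus the $p\le c$ over $\C$, the $p\le c+1$ over $\C(t)$, and the $p\le c+2$ over a totally imaginary number field. The two cases of Theorem~\ref{intro:1} are those in which no prime fails. Over $\R$ we obtain, at each odd prime $p>c$, a stable form of the criterion proposed in \cite{AFL} (Corollary~\ref{cor:real}).

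The ``if'' part of Theorem~\ref{intro:1} is assembled from known computations of homotopy sheaves, as in \cite{AF15b} and \cite[\S5.1]{AFL}; what is new there is the converse. Theorem~\ref{intro:4} concerns the stable obstruction only, and we do not claim that its vanishing implies splitting.

Our examples are complements of hypersurfaces all of whose points have large residue fields. This idea, and the passage from $k(t)$ to $k$, are Mohan Kumar's \cite{MK}; the hypersurfaces without real points in \cite{AFL} play the same role. We use two invariants that are insensitive to such a boundary. The first is the coherent Euler characteristic modulo the index of Esnault, Levine and Wittenberg \cite{ELW}. (For one of the real examples of \cite{AFL}, non-triviality in $K$-theory was proved by Lerbet \cite{Ler}.) The second is a unit modulo norms, which we evaluate on the motivic lifts of $\alpha_1$ found by Asok, Fasel and Hopkins \cite{AFH}.

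\section{Preliminaries}

\subsection{Euler classes}
We write $\SH(X)$ for the stable motivic homotopy category of a scheme $X$, and $\one$ for its unit. Our spheres are $S^{n,w}=S^{n-w}\wedge\mathbb G_m^{\wedge w}$. Connectivity refers to the homotopy $t$-structure: a spectrum over a field is $m$-connective if its homotopy sheaves $\pi_{n,w}$ vanish for $n-w<m$. By Morel's theorem, $\one$ is $0$-connective and its zeroth homotopy module is $\KMW_*$ \cite{Mor}.

Let $\E$ be a vector bundle of rank $r$ on a smooth $k$-scheme $X$, and let $X^{-\E}\in\SH(k)$ be the Thom spectrum of $-\E$. The zero section defines
\[
\est(\E)\in\pi^{\E}(X):=[\one,\Th(\E)]_{\SH(X)}=[X^{-\E},\one]_{\SH(k)};
\]
see \cite[\S3.1]{DJK}. This class is compatible with pull-back and multiplicative in direct sums. It vanishes if $\E$ has a nowhere vanishing section. The unit maps and the Thom isomorphisms send it to
\[
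c_r(\E)\in\CH^r(X),\qquad e(\E)\in\CHW^r(X,\det\E^\vee),\qquad
\lambda(\E):=\sum_i(-1)^i[\Lambda^i\E^\vee]\in K_0(X).
\]
To show that $\E$ does not split, or that $\est(\E)$ is non-zero after localization at $p$, it therefore suffices to show that one of these three classes is non-zero after localization at $p$.

If $F/k$ is a finite separable extension, a smooth affine $F$-variety is a smooth affine $k$-variety of the same dimension. So we may pass to such an extension when looking for counterexamples.

\subsection{Cohomological dimension and norm hypersurfaces}
We write $\cd_pk$ for the $p$-cohomological dimension of the absolute Galois group $G_k$. Thus $\cd_pk=0$ means that all finite separable extensions have degree prime to $p$. Consider the following condition on $k$.
\begin{itemize}
\item[$(\mathrm S_p)$] Every power of $p$ divides the degree of some finite separable extension of $k$.
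\end{itemize}
It holds for all $p$ if $k$ is finite or carries a non-trivial discrete valuation.

\begin{lem}\label{lem:fields}
Let $k$ have characteristic $0$. Suppose that $p$ is odd or that $k$ is not formally real.
\begin{enumerate}[noitemsep,topsep=1pt]
\item If $\cd_pk\ge1$, then $k$ satisfies $(\mathrm S_p)$.
\item If $\cd_pk\ge2$, there are a finite extension $F/k$ containing $\sqrt{-1}$ and $\mu_p$, and elements $a,b\in F^\times$, such that $b$ is not a norm from $F(a^{1/p})$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Artin--Schreier theorem, $G_k$ has no element of order $p$. Its Sylow $p$-subgroups are therefore trivial or infinite, which gives (1). For the same reason open subgroups of $G_k$ have the same $p$-cohomological dimension as $G_k$ \cite{Ser65}, so for (2) we may adjoin $\sqrt{-1}$ and $\mu_p$. Then some finite extension $F$ has non-zero $p$-torsion in its Brauer group \cite[II.2.3]{Ser}. By the Merkurjev--Suslin theorem, some symbol algebra $(a,b)$ of degree $p$ over $F$ is not split.
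\end{proof}

Let $f\in k[T]$ be monic of degree $q\geq 1$, and let $n\ge1$. The determinant of multiplication by $x_0+x_1T+\dots+x_nT^n$ on $k[T]/(f)$ is a form $N_f(x)$ of degree $q$ with $N_f(1,0,\dots,0)=1$. We call $H_f=\{N_f=0\}\subset\PP^n_k$ the \emph{norm hypersurface} of $f$.

\begin{lem}\label{lem:norm}
Let $x$ be a point of $H_f$, not necessarily closed.
\begin{enumerate}[noitemsep,topsep=1pt]
\item Over $\kappa(x)$, the polynomial $f$ has a factor of degree between $1$ and $n$.
\item If $\sqrt{-1}\in k$ and $f=T^q-a$, where $q>n$ is a power of $p$, then $a$ is a $p$-th power in $\kappa(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The non-zero polynomial $\sum x_iT^i\in\kappa(x)[T]$ is not invertible modulo $f$. Its greatest common divisor with $f$ is the factor required in (1). In (2), it follows that $T^q-a$ is reducible over $\kappa(x)$. By Capelli's theorem either $a$ is a $p$-th power, or $p=2$ and $a\in-4\kappa(x)^4$. In the latter case $a$ is a square since $\sqrt{-1}\in k$.
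\end{proof}

\subsection{The sphere spectrum at an odd prime}\label{ss:sphere}
Let $k$ have characteristic $0$ and let $p$ be odd. The $p$-localization of $\SH(k)$ is the product of Morel's plus and minus parts, and the minus part is zero if $k$ is not formally real. In this subsection we work in the plus part. We denote its unit by $\one^+$, the $p$-local motivic cohomology spectrum by $\HZ$, and the fiber of $\one^+\to\HZ$ by $\Is$.

We use three known facts. First, $\one^+\to\HZ$ is a map of $0$-connective spectra inducing an isomorphism on zeroth homotopy modules, both being $(\KM_*)_{(p)}$. Second, it is a rational equivalence \cite[\S\S16.1--16.2]{CD}. Third, by Voevodsky's computation of the Steenrod algebra, $(\HZ/p)\wedge\HZ$ is a sum of Tate twists of $\HZ/p$, with basis dual to the admissible monomials that do not end with the Bockstein $\beta$ (\cite{Voe10}; see also \cite[\S5]{Hoy}).

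These monomials are $1$ and the pairs $\theta,\beta\theta$, where $\theta$ begins and ends with a reduced power. Each $\theta$, of bidegree $|\theta|$, extends to an $\HZ$-linear map $\HZ\wedge\HZ\to\Sigma^{|\theta|}\HZ/p$. Together with the multiplication these give a map
\begin{equation}\label{eq:HH}
\HZ\wedge\HZ\longrightarrow\HZ\oplus\bigoplus_\theta\Sigma^{|\theta|}\HZ/p,
\end{equation}
the sum being also a product because the connectivity of its terms tends to infinity. It is an equivalence modulo $p$ by the third fact and rationally by the second, so it is an equivalence. We have $|P^1|=(2p-2,p-1)$. Every other $\theta$ has bidegree $(i,j)$ with $i\ge2j$ and $j\ge2p-2$.

\begin{lem}\label{lem:sphere}
The following statements hold.
\begin{enumerate}[noitemsep,topsep=1pt]
\item For $s\ge1$, the spectrum $\HZ\wedge\Is^{\wedge s}$ is a sum of terms $\Sigma^{i,j}\HZ/p$ with $i\ge j\ge p-1$.
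\item The spectrum $\Is$ is $(p-2)$-connective.
\item Let $w>0$, and let $\kappa/k$ be a finitely generated field extension. Then
\[
\pi_{n,w}(\one^+)(\kappa)\cong
\begin{cases}0&\text{if }n-w<p-2,\\ K^{\mathrm M}_{p-1-w}(\kappa)/p&\text{if }n-w=p-2.\end{cases}
\]
The isomorphism commutes with extension of $\kappa$, with multiplication by symbols, and with transfers.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:HH}, $\HZ\wedge\Is\simeq\bigoplus_\theta\Sigma^{-1}\Sigma^{|\theta|}\HZ/p$. Taking smash powers over $\HZ$, and using $\HZ/p\wedge_{\HZ}\HZ/p\simeq\HZ/p\oplus\Sigma\HZ/p$, gives (1).

By the first fact, $\Is$ is $0$-connective, and for any $m$-connective $M$ the map $M\to\HZ\wedge M$ is an isomorphism on $m$-th homotopy modules. Now $\HZ\wedge\Is$ is the sum of $\Sigma^{2p-3,p-1}\HZ/p$ and a $(2p-3)$-connective spectrum. Induction on $m$ gives (2), and shows that $\Is\to\Sigma^{2p-3,p-1}\HZ/p$ is an isomorphism on $\pi_{n,w}$ for $n-w=p-2$.

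Motivic cohomology vanishes in negative weights, so $\Is\to\one^+$ is an isomorphism on $\pi_{n,w}$ for $w>0$. This gives the formula in (3). The compatibilities hold because both isomorphisms are induced by maps of spectra.
\end{proof}

\section{Corank $0$ vector bundles}

\subsection{Statement}
We begin with the simplest case, which is also the model for Section~\ref{s:secondary}.

\begin{prop}\label{prop:zero}
Let $k$ be a field of characteristic $0$ that is not formally real, with $\cd_2k\ge2$. There is a rank $2$ bundle $\E$ on a smooth affine $k$-surface $X$ such that $c_2(\E)=0$ and $e(\E)$ is non-zero after localization at $2$.
\end{prop}

\begin{rem}\label{rem:sphere}
If $k$ is formally real, take instead the tangent bundle of the sphere $x^2+y^2+z^2=1$. It is stably trivial, so $c_2=0$. It has no nowhere vanishing section over a real closure of $k$, by the hairy ball theorem and the Tarski--Seidenberg principle. Its pull-back to the product with $\A^1$ is a counterexample in corank $1$.
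\end{rem}

\subsection{Proof of Proposition~\ref{prop:zero}}
Choose $F,a,b$ as in Lemma~\ref{lem:fields}(2) with $p=2$. Let $A\subset\PP^n_F$ be an abelian surface, let $q>n$ be a power of $2$, and put $H=A\cap H_f$ with $f=T^q-a$. By Lemma~\ref{lem:norm}, all residue fields of $H$ contain $\sqrt a$. In particular $H$ misses the origin, and $X=A\setminus H$ is a smooth affine surface.

Since $A$ is proper with trivial canonical bundle, the transfers from closed points define a homomorphism $\CHW^2(A)\to\mathrm{GW}(F)$. Let $\delta$ be its composite with
\[
\mathrm{GW}(F)\longrightarrow\mathrm W(F),\qquad u\longmapsto\langle1,-a\rangle\, u .
\]
By the projection formula, $\delta$ kills the classes supported at closed points of $H$. It therefore factors through $\CHW^2(X)$. Let $z\in\CHW^2(X)$ be the class of $1-\langle b\rangle$ placed at the origin. Its image in $\CH^2(X)$ is zero. On the other hand $\delta(z)=\langle1,-a\rangle\langle1,-b\rangle$ is the norm form of a quaternion division algebra. This is a non-zero element of the $2$-primary torsion group $\mathrm W(F)$.

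The first non-trivial homotopy sheaf of $\mathrm{BSL}_2$ is $\pi_2=\KMW_2$ \cite{Mor}. As $\dim X=2$, the resulting map $[X,\mathrm{BSL}_2]\to\CHW^2(X)$ is surjective. Its source classifies rank $2$ bundles with trivialized determinant \cite{AHW}, and it agrees with the Euler class up to a unit of $\mathrm{GW}(F)$ \cite{AF16}. Any preimage of $z$ has the required properties. \qed

\section{The $K$-theoretic Euler class in positive corank}
In this section $k$ has arbitrary characteristic.

\subsection{Euler characteristics on norm hypersurfaces}
For a coherent sheaf $\Fs$ on a projective $k$-scheme we write $\chi(\Fs)=\sum(-1)^i\dim_k\Hr^i(\Fs)$.

\begin{lem}\label{lem:chi}
Let $f\in k[T]$ be monic and irreducible of degree $q$, and let $W$ be a projective $k$-scheme admitting a morphism to $H_f\subset\PP^n$. If $\Fs$ is a coherent sheaf on $W$ with support of dimension $\le i$, then $q$ divides $(n!)^{i+1}\chi(\Fs)$.
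\end{lem}

\begin{proof}
We use induction on $i$, the case $i=-1$ being trivial. By d\'evissage we may assume $\Fs=\Os_V$ with $V\subset W$ integral of dimension $i$. Put $K=k[T]/(f)$. By Lemma~\ref{lem:norm}(1), the algebra $K\otimes_kk(V)$ has a residue field of degree $j\le n$ over $k(V)$. Let $V'$ be the corresponding reduced irreducible component of $V_K$, and let $\rho\colon V'\to V$ be the projection. Then $[\rho_*\Os_{V'}]-j[\Os_V]$ is a combination of classes of sheaves with support of dimension $<i$. The cohomology groups of $\Os_{V'}$ are $K$-vector spaces, so $q$ divides $\chi(\rho_*\Os_{V'})$. By induction $q$ divides $(n!)^ij\chi(\Os_V)$, and $j$ divides $n!$.
\end{proof}

\subsection{Sums of line bundles}

\begin{thm}\label{thm:lines}
Let $p$ be a prime and let $r\ge2$. Suppose that $c\ge p$, or that $c\geq p-1$ and $k$ satisfies $(\mathrm S_p)$. There are a smooth affine rational $k$-variety $X$ of dimension $r+c$ and a direct sum $\E$ of $r$ line bundles on $X$ with the following properties:
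\begin{itemize}[noitemsep,topsep=1pt]
\item $c_r(\E)=0$;
\item $\lambda(\E)\ne0$ in $K_0(X)_{(p)}$, so that $\E$ does not split;
\item $e(\E)=0$, provided that $p$ is odd and $k$ is perfect of characteristic different from $2$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $k$ satisfies $(\mathrm S_p)$ and $c\ge p-1$. Put $n=r+c-1$. Choose a non-empty finite set $D\subset\PP^1$ of closed points, all of the same degree $m$, with $p\mid m$. Let $p^e$ be the largest power of $p$ dividing $m$. By $(\mathrm S_p)$ there is a monic irreducible $f$ whose degree $q$ satisfies
\[
v_p(q)\ge e+(n+1)\,v_p(n!).
\]
On $Y=\PP^1\times\PP^n$ consider
\[
X=(\PP^1\setminus D)\times(\PP^n\setminus H_f),\qquad
\overline{\E}=\Os(m/p,0)\oplus\Os(0,p)\oplus\Os(0,1)^{\oplus(r-2)} .
\]
Then $X$ is smooth and affine of dimension $r+c$. Let $\E$ and $\Ls$ be the restrictions to $X$ of $\overline\E$ and $\Os(m/p,0)$. The bundle $\Ls^{\otimes p}$ is trivialized by the equation of a point of $D$. With $h=c_1(\Os(0,1))$ we get
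\[
c_r(\E)=p\,c_1(\Ls)\,h^{r-1}=0 .
\]

The Euler characteristic of a coherent sheaf on $D\times\PP^n$ is divisible by $m$. That of a coherent sheaf on the $n$-dimensional scheme $\PP^1\times H_f$ is divisible by $p^e$, by Lemma~\ref{lem:chi}. By the localization sequence, $\chi\colon K_0(Y)\to\Z$ induces a homomorphism
\[
\overline\chi\colon K_0(X)\longrightarrow\Z/p^e .
\]
The class $\lambda(\overline\E)$ is the external product of $1-[\Os(-m/p)]$ on $\PP^1$ with $(1-[\Os(-p)])(1-[\Os(-1)])^{r-2}$ on $\PP^n$. The first factor has Euler characteristic $m/p$. The second is the class of $\Os-\Os(-p)$ on a linear subspace $\PP^{c+1}$. Since $1\le p\le c+1$, the sheaf $\Os(-p)$ has no cohomology there, and the second factor has Euler characteristic $1$. Hence
\[
\overline\chi(\lambda(\E))=m/p\ne0\quad\text{in }\Z/p^e .
\]

Now let $k$ be arbitrary and $c\ge p$. Apply the construction over $k(t)$ in corank $c-1$, taking for $D$ a single point with equation $g$. After clearing denominators, $g$ and $N_f$ have coefficients in $k[t]$. The open subset $\{gN_f\ne0\}$ of $\A^1\times\PP^1\times\PP^n$ is smooth and affine of dimension $r+c$, and the same formula defines a bundle $\E$ on it. Again $g$ trivializes $\Ls^{\otimes p}$, so $c_r(\E)=0$. The class $\lambda(\E)$ is non-zero at $p$ because its restriction to the generic fiber over $\A^1$ is.

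It remains to compute $e(\E)$ for $p$ odd, in either construction. We have $\Ls\simeq\Ms^{\otimes2}$ for $\Ms=\Ls^{\otimes(p+1)/2}$. Let $\mathrm{hyp}$ denote the hyperbolic map from Chow groups to twisted Chow--Witt groups. It satisfies $\mathrm{hyp}(x)\,y=\mathrm{hyp}(x\overline y)$ and $\overline{\mathrm{hyp}(x)}=2x$, where the bar denotes the image in Chow groups. For $N\ge2$ the map $\CHW^1(\PP^N)\to\CH^1(\PP^N)$ is injective \cite[Corollary 11.8]{Fas}, so $e(\Os(2))=\mathrm{hyp}(c_1(\Os(1)))$. As $\Ms$ is globally generated, pulling back gives $e(\Ls)=\mathrm{hyp}(c_1(\Ms))$. Therefore
\[
e(\E)=\mathrm{hyp}\big(p\,c_1(\Ms)\,h^{r-1}\big)=0 .\qedhere
\]
\end{proof}

\begin{ex}
Over a finite field, remove from $\PP^1$ a point of degree $2$, and from $\PP^2$ the norm curve of an irreducible polynomial of degree $16$. On the product, $\Os(1,0)\oplus\Os(0,2)$ has $c_2=0$ and does not split. The zero scheme of a general section is a conic, with $\chi=1$. It is rationally equivalent to two conjugate lines in the boundary, which have $\chi=2$.
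\end{ex}

\begin{cor}\label{cor:hasse}
For every $d\ge3$ there is a bundle of rank $d-1$ on a smooth affine rational $\Q$-variety of dimension $d$ that has vanishing top Chern class, splits over $\R$ and over every $\Q_\ell$, and does not split over $\Q$.
\end{cor}

\begin{proof}
In the construction take $p=m=2$, $c=1$ and $D=\{(y^2-13)(y^2-17)(y^2-221)=0\}$. This scheme has a point over every completion of $\Q$, so $\Ls=\Os(1,0)$ becomes trivial over every completion.
\end{proof}

\section{Secondary obstructions}\label{s:secondary}

\subsection{Statement}
When $\cd_pk\ge2$, the prime $p$ intervenes one corank earlier than in Theorem~\ref{thm:lines}.

\begin{thm}\label{thm:secondary}
Let $k$ have characteristic $0$, let $p$ be an odd prime with $\cd_pk\ge2$, and let $r\ge2$. There is a bundle $\E$ of rank $r$ and corank $p-2$ on a smooth affine $k$-variety such that $e(\E)=0$, hence $c_r(\E)=0$, and $\est(\E)$ is non-zero after localization at $p$.
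\end{thm}

\begin{cor}\label{cor:euler}
Let $k$ have characteristic $0$, and suppose $r\ge2$, $c\ge1$ and $c+\cd_3k\ge3$. Some bundle $\E$ of rank $r$ and corank $c$ on a smooth affine $k$-variety satisfies $e(\E)=0$ and does not split.
\end{cor}

\begin{proof}
Take $p=3$. For $c=1$ use Theorem~\ref{thm:secondary}. For $c\ge2$ use Theorem~\ref{thm:lines} and Lemma~\ref{lem:fields}(1).
\end{proof}

For the rest of the section we put $c=p-2\geq 1$. We fix $F,a,b$ as in Lemma~\ref{lem:fields}(2) and set $F'=F(a^{1/p})$. All stable homotopy groups are localized at $p$. Since $\sqrt{-1}\in F$, Lemma~\ref{lem:sphere} applies to the whole $p$-local sphere.

\subsection{A norm principle}
For a quasi-projective scheme $g\colon W\to\Spec F$, consider the Borel--Moore homology groups
\[
B_j(W)=[\Sigma^{j,c}\one,g^!\one]_{\SH(W)} .
\]
They are covariant for proper morphisms. For $Z\subset W$ closed there is an exact sequence
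\[
B_j(Z)\longrightarrow B_j(W)\longrightarrow B_j(W\setminus Z)\longrightarrow B_{j-1}(Z),
\]
and $g^!\one=\Th(T_W)$ if $W$ is smooth; see \cite[\S2]{DJK}. When $W$ is projective, push-forward and Lemma~\ref{lem:sphere}(3) give a homomorphism
\[
\deg\colon B_{2c}(W)\longrightarrow\pi_{2c,c}(\one)(F)\cong F^\times/F^{\times p}.
\]

\begin{prop}\label{prop:normprinciple}
Let $H$ be a projective $F$-scheme such that $a$ is a $p$-th power in every residue field of $H$. Then $\deg B_{2c}(H)\subset N_{F'/F}(F'^\times)/F^{\times p}$.
\end{prop}

\begin{proof}
Let $V$ be integral of dimension $i$. Small open subsets of $V$ are smooth with trivial tangent bundle. The colimit of $B_j$ over the non-empty open subsets of $V$ is therefore
\[
\pi_{j-2i,\,c-i}(\one)(F(V)).
\]
This group vanishes in the following cases:
\begin{enumerate}[label=(\alph*),noitemsep,topsep=1pt]
\item $j=2c$ and $i>c$, by connectivity of $\one$;
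\item $j=2c$ and $0<i<c$, by Lemma~\ref{lem:sphere}(3);
\item $j=2c-1$ and $0\le i<c$, again by Lemma~\ref{lem:sphere}(3).
\end{enumerate}
We apply the localization sequence and noetherian induction to each case. By (a), any $u\in B_{2c}(H)$ comes from a class $u'$ on a reduced closed subscheme $Z$ of dimension $\le c$. By (b), on a scheme of dimension $<c$ every class in $B_{2c}$ comes from finitely many closed points. By (c), $B_{2c-1}$ vanishes on such a scheme.

Let $\widetilde Z\to Z$ be the normalization. It is an isomorphism outside a closed subset $Z_0\subset Z$ of dimension $<c$, whose preimage also has dimension $<c$. Hence $B_{2c}(\widetilde Z)\to B_{2c}(Z\setminus Z_0)$ is surjective. So $u'$ is the sum of a class coming from $\widetilde Z$ and a class coming from $Z_0$, and the latter comes from closed points.

The closed points are $F'$-schemes. So is $\widetilde Z$, since it is normal and the function field of each component contains a $p$-th root of $a$. Thus $\deg u$ is in the image of the push-forward along $\Spec F'\to\Spec F$. By Lemma~\ref{lem:sphere}(3) this push-forward is the norm.
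\end{proof}

\subsection{Rank $2$ bundles on spheres}
Let $Q_{2n-1}=\mathrm{SL}_n/\mathrm{SL}_{n-1}$, a smooth affine model of $S^{2n-1,n}$, and put $Q=Q_{2p+1}$. Every vector bundle on $Q$ is stably trivial. A stable trivialization of a rank $2$ bundle $\Ns$ gives an identification
\[
\pi^{\Ns}(Q)\cong[\Sigma^\infty Q_+,S^{4,2}]=\pi_{2p-3,p-1}(\one)(F)\cong\Z/p;
\]
the base point contributes $\pi_{-4,-2}(\one)=0$. The following construction is taken from \cite{AFH}.

\begin{lem}\label{lem:rees}
There is a rank $2$ bundle $\Ns$ on $Q$, with trivial determinant, such that $e(\Ns)=0$ and $\alpha:=\est(\Ns)$ is non-zero in $\Z/p$.
\end{lem}

\begin{proof}
It suffices to work over $\Q(\sqrt{-1})\subset\C$, since the group $\Z/p$ does not change under field extension. The torsor $\mathrm{SL}_{p+1}\to Q$ is classified by an element $\gamma$ of the group $[S^{2p,p+1},\mathrm{SL}_p]_\bullet$. Its complex realization generates $\pi_{2p}(\mathrm{SU}(p))\cong\Z/p!$, because $\pi_{2p}(\mathrm{SU}(p+1))=0$.

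Over a field that is not formally real there is a map $Q_3\times Q_5\times\dots\times Q_{2p-1}\to\mathrm{SL}_p$ inducing isomorphisms on higher homotopy sheaves after $(p-1)!$ is inverted \cite[Theorems 4.3.9 and 5.2.1]{AFH22}. So a multiple of $\gamma$ by an integer prime to $p$ is a sum of classes coming from the factors. For $3\le i\le p$ the group $\pi_{2p}(S^{2i-1})$ is finite of order prime to $p$. Hence the component $\gamma'\in[S^{2p,p+1},Q_3]_\bullet$ realizes to a non-zero element of $\pi_{2p}(S^3)_{(p)}\cong\Z/p$.

Since $Q_3=\mathrm{SL}_2$, the class $\gamma'$ defines a map $Q\to\mathrm{BSL}_2$, and thus a bundle $\Ns$ \cite{AHW}. The stable Euler class of an $\mathrm{SU}(2)$-bundle on a sphere is, up to sign, the stabilization of its clutching function $S^{2p}\to\mathrm{SU}(2)=S^3$. The stabilization $\pi_{2p}(S^3)_{(p)}\to(\pi^s_{2p-3})_{(p)}$ is an isomorphism. So $\alpha$ has non-zero complex realization.

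Finally, $Q$ is equivalent to $S^p\wedge\mathbb G_m^{\wedge(p+1)}$. Its cohomology with coefficients in $\KMW_2$ is therefore concentrated in degrees $0$ and $p$. As $p\ge3$, we get $\CHW^2(Q)=0$.
\end{proof}

For $p=3$, the only case needed in Theorems~\ref{intro:1} and \ref{intro:3}, one can take the bundle associated with $\mathrm{Sp}_4\to\mathrm{Sp}_4/\mathrm{Sp}_2=Q_7$. Its clutching function generates $\pi_6(S^3)\cong\Z/12$.

\subsection{Proof of Theorem~\ref{thm:secondary}}
Let $A$ be an abelian variety of dimension $p$ over $F$, let $P=(\PP^1)^{r-2}$, and embed $Y=A\times P$ in some $\PP^n$. Choose a power $q>n$ of $p$ and put
\[
H=Y\cap H_f,\qquad f=T^q-a,\qquad X=Y\setminus H .
\]
By Lemma~\ref{lem:norm}(2), $H$ satisfies the hypothesis of Proposition~\ref{prop:normprinciple}. In particular $H(F)=\emptyset$, so $X$ is non-empty. It is smooth and affine of dimension $p+r-2=r+c$.

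Collapsing the complement of the origin, and then using the point $b$ of $\mathbb G_m$, gives a map in the motivic homotopy category
\[
\varphi\colon A\longrightarrow A/(A\setminus0)\simeq S^{2p,p}\xrightarrow{\ 1\wedge b\ }S^{2p,p}\wedge\mathbb G_m\simeq Q .
\]
As $X$ is smooth and affine, the composite $X\to A\to Q$ is represented by a morphism of schemes $\psi\colon X\to Q$ \cite[\S4.2]{AHW}. Define
\[
\E=\psi^*\Ns\oplus T_P|_X .
\]
This bundle has rank $r$, and $e(\E)=0$ because $e(\Ns)=0$.

The stable trivialization of $\Ns$ identifies $\est(\E)$ with the restriction to $X$ of the class
\[
u=\varphi^*\alpha\times\est(T_P)\in\pi^{\Os^2\oplus T_P}(Y).
\]
Since $T_Y\simeq\Os^p\oplus T_P$, this last group is $B_{2c}(Y)$.

We compute $\deg u$, using that push-forward is compatible with external products. By the definition of $\varphi$, the class $\varphi^*\alpha\in B_{2c}(A)$ is the push-forward from the origin of $\pm[b]\alpha$. The push-forward of $\est(T_P)$ lies in $\mathrm{GW}(F)_{(p)}=\Z_{(p)}$. It equals the degree of the top Chern class of $P$, which is $2^{r-2}$. So $\deg u=\pm2^{r-2}[b]\alpha$. By Lemmas~\ref{lem:sphere}(3) and \ref{lem:rees}, this is the class in $F^\times/F^{\times p}$ of $b^j$ for some $j$ prime to $p$.

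If $\est(\E)$ vanished at $p$, then $u$ would come from $B_{2c}(H)$. By Proposition~\ref{prop:normprinciple}, $b^j$ would be a norm from $F'$. As $b^p$ is a norm too, so would be $b$, contrary to its choice. \qed

\section{Positive results}
We now show that no other obstructions occur. Throughout, $k$ has characteristic $0$ and $X$ is a smooth affine $k$-variety of dimension $d$.

For a prime $p$, let $\Hs^j(w)$ be the Zariski sheaf associated with $U\mapsto\Hr^j_{\text{\'et}}(U,\mu_p^{\otimes w})$. The Bloch--Ogus theorem \cite{BO} and Artin's affine vanishing theorem give
\begin{equation}\label{eq:vanishing}
\Hs^j(w)=0\quad\text{and}\quad\Hr^j_{\text{\'et}}(X,\mu_p^{\otimes w})=0\qquad\text{for }j>d+\cd_pk .
\end{equation}
We also use the isomorphisms $\KM_j/p\cong\Hs^j(j)$ \cite{Voe11} and $\Ibf^j/\Ibf^{j+1}\cong\KM_j/2$ \cite{OVV}.

\subsection{Coranks $0$ and $1$}
Let $\E$ have rank $r\ge2$ and put $\Ls=\det\E^\vee$. We recall what motivic obstruction theory provides.
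\begin{enumerate}[label=(O\arabic*),topsep=2pt]
\item The primary obstruction to splitting $\E$ lies in $\CHW^r(X,\Ls)$ and maps to $c_r(\E)$, up to sign. The kernel of $\CHW^r(X,\Ls)\to\CH^r(X)$ is a quotient of $\Hr^r(X,\Ibf^{r+1}(\Ls))$. If $r=d$ there is no other obstruction \cite{Mor}, \cite[\S6]{AF15a}.
\item If $r=d-1$ there is one more obstruction. The group containing it vanishes if the three groups $\CH^d(X)/2$, $\Hr^d(X,\KM_{d+1}/24)$ and $\Hr^d(X,\Ibf^{d+2}(\Ls))$ vanish.
\end{enumerate}
Statement (O2) comes from the description of the sheaf $\pi_{d-1}(\A^{d-1}\setminus0)$ in \cite{AF14} for $d=3$, in \cite{AF15a} for $d=4$ and in \cite[\S7.2]{ABH} for $d\ge5$, combined with \cite[Theorem 3.7.1]{AF15a} and \cite[Theorem 4.4.5]{AF17}. It is used in this form in \cite[\S5.1]{AFL}.

\begin{lem}\label{lem:BO}
If $\cd_pk\le1$ and $d\geq 1$, then $\Hr^d(X,\KM_{d+1}/p)=0$. If $\cd_pk=0$ and $d\ge2$, then $\Hr^{d-1}(X,\KM_d/p)=\Hr^d(X,\KM_d/p)=0$.
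\end{lem}

\begin{proof}
Put $s=1$ in the first case and $s=0$ in the second. The Bloch--Ogus spectral sequence $E_2^{i,j}=\Hr^i(X,\Hs^j(d+s))$ is concentrated in $i\le d$ and $j\le d+s$. No non-zero differential enters or leaves $E_2^{i,d+s}$ for $i\ge d-1$. These terms are therefore subquotients of $\Hr^{i+d+s}_{\text{\'et}}(X,\mu_p^{\otimes(d+s)})$, which vanishes for $i\geq 1$ by \eqref{eq:vanishing}.
\end{proof}

\begin{thm}\label{thm:classification}
Let $k$ have characteristic $0$ and let $c\ge0$. Murthy's criterion holds over $k$ in corank $c$ if and only if $c=0$ and $\cd_2k\le1$, or $c=1$, $\cd_2k=0$ and $\cd_3k\le1$.
\end{thm}

\begin{proof}
We first prove that the conditions are sufficient. The case of line bundles is trivial. By the Arason--Pfister theorem and \eqref{eq:vanishing}, the sheaf $\Ibf^j(\Ls)$ vanishes on $X$ for $j>d+\cd_2k$.

If $c=0$ and $\cd_2k\le1$, then $\Hr^d(X,\Ibf^{d+1}(\Ls))=\Hr^d(X,\KM_{d+1}/2)=0$ by Lemma~\ref{lem:BO}, and (O1) applies.

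Suppose $c=1$, $\cd_2k=0$ and $\cd_3k\le1$. Then $\Hr^{d-1}(X,\Ibf^d(\Ls))=\Hr^{d-1}(X,\KM_d/2)=0$, so the primary obstruction vanishes with $c_{d-1}(\E)$. Moreover $\Ibf^{d+2}(\Ls)=0$ and $\CH^d(X)/2=\Hr^d(X,\KM_d/2)=0$. The functor $\Hr^d(X,-)$ is right exact, and it kills $\KM_{d+1}/2$ and $\KM_{d+1}/3$ by Lemma~\ref{lem:BO}. So it kills $\KM_{d+1}/24$, and (O2) applies.

Conversely, if the conditions fail we are in one of the following cases.
\begin{itemize}[noitemsep,topsep=2pt]
\item $c\ge2$. Use Theorem~\ref{thm:lines} with $p=2$.
\item $c\le1$ and $k$ is formally real. Use Remark~\ref{rem:sphere}.
\item $c=0$, $k$ is not formally real and $\cd_2k\ge2$. Use Proposition~\ref{prop:zero}.
\item $c=1$, $k$ is not formally real and $\cd_2k\ge1$. Use Lemma~\ref{lem:fields}(1) and Theorem~\ref{thm:lines} with $p=2$.
\item $c=1$ and $\cd_3k\ge2$. Use Theorem~\ref{thm:secondary} with $p=3$.\qedhere
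\end{itemize}
\end{proof}

\subsection{Arbitrary corank}

\begin{prop}\label{prop:injective}
Let $p$ be odd, and let $\E$ have rank $r\ge1$ and corank $c$. If $c\le p-3$ or $c+\cd_pk<p$, then the plus part of $\pi^{\E}(X)_{(p)}$ injects into $\CH^r(X)_{(p)}$.
\end{prop}

\begin{proof}
We use the notation of Subsection~\ref{ss:sphere}. The kernel in question is a quotient of $[X^{-\E},\Is]$, and we show that this group is zero.

For any spectrum $M$, the coniveau filtration of $[X^{-\E},M]$ has graded pieces that are subquotients of
\[
\bigoplus_{x\in X^{(i)}}\pi_{2i-2r,\,i-r}(M)(\kappa(x)),\qquad0\le i\le d .
\]
Since $i-r\le c$, the group vanishes if $M$ is $(c+1)$-connective. By Lemma~\ref{lem:sphere}(2), this settles the case $c\le p-3$. In general it shows that $[X^{-\E},\Is^{\wedge s}]=0$ for large $s$.

Suppose $c+\cd_pk<p$. In view of the fiber sequences $\Is^{\wedge(s+1)}\to\Is^{\wedge s}\to\HZ\wedge\Is^{\wedge s}$, it suffices to show that $[X^{-\E},\HZ\wedge\Is^{\wedge s}]=0$ for $s\ge1$. The spectrum $X^{-\E}$ is compact. By Lemma~\ref{lem:sphere}(1) and the Thom isomorphism, this group is therefore a sum of groups
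\[
\Hr^{2r+i}(X,\Z/p(r+j)),\qquad i\ge j\ge p-1 .
\]
The weight satisfies $r+j\ge d-c+p-1\ge d+\cd_pk$. By the Beilinson--Lichtenbaum theorem \cite{Voe11} and the first half of \eqref{eq:vanishing}, motivic and \'etale cohomology of $X$ with these coefficients agree in all degrees. The degree satisfies $2r+i>r+j\ge d+\cd_pk$, so the group vanishes by the second half of \eqref{eq:vanishing}.
\end{proof}

\begin{thm}\label{thm:local}
Let $k$ be a field of characteristic $0$ that is not formally real, let $p$ be a prime and let $c\ge0$. The following are equivalent.
\begin{enumerate}[noitemsep,topsep=1pt]
\item For every bundle $\E$ of rank $r\ge1$ and corank $c$ on a smooth affine $k$-variety $X$, if $c_r(\E)=0$ then $\est(\E)=0$ in $\pi^{\E}(X)_{(p)}$.
\item Either $c\le p-3$, or $c+\cd_pk<p$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). For $p$ odd, (1) follows from Proposition~\ref{prop:injective}, since the minus part is zero. For $p=2$ and $c=0$, the bundle splits by Theorem~\ref{thm:classification}. For $p=2$ and $c=1$ we have $\cd_2k=0$. The bundle splits over $\overline k$ by the same theorem, hence over a finite extension $F$, which has odd degree. By the projection formula, $\est(\E)$ is killed by the transfer of $1$ from $F$. This transfer is the odd integer $[F:k]$ in $\mathrm{GW}(k)=\Z$.

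If (2) fails, there are three cases. If $c\ge p$, use Theorem~\ref{thm:lines}. If $c=p-1$, then $\cd_pk\ge1$; use Lemma~\ref{lem:fields}(1) and Theorem~\ref{thm:lines}. If $c=p-2$, then $\cd_pk\ge2$; use Proposition~\ref{prop:zero} when $p=2$ and Theorem~\ref{thm:secondary} when $p$ is odd.
\end{proof}

\subsection{Real varieties}
The question raised in \cite{AFL} was whether the top Chern class and the topology of the real locus account for all obstructions over $\R$. For the stable obstruction at an odd prime we can give the exact range in which they do.

\begin{cor}\label{cor:real}
Let $p$ be an odd prime, and let $\E$ be a bundle of rank $r\ge1$ and corank $c<p$ on a smooth affine real variety $X$. After localization at $p$, the class $\est(\E)$ vanishes if and only if both $c_r(\E)$ and the stable cohomotopy Euler class of the real bundle $\E(\R)$ on $X(\R)$ vanish. This statement is false for every $c\ge p$.
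\end{cor}

\begin{proof}
Real realization identifies the minus part of $\SH(\R)[1/2]$ with the topological stable homotopy category with $2$ inverted \cite{Bac}. It carries the minus part of $\est(\E)$ to the stable cohomotopy Euler class of $\E(\R)$. Since $\cd_p\R=0$, Proposition~\ref{prop:injective} shows that the plus part is detected by $c_r(\E)$. For $c\ge p$, regard the complex examples of Theorem~\ref{thm:lines} as real varieties; they have no real points.
\end{proof}

\end{document}
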